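# The Pons–Batle identity for all binary networks and for multifurcating networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pons–Batle identity is a three-term recurrence for the number of binary tree-child networks. We extend it in two directions. First, we give an explicit recurrence for all binary networks, weighted by automorphisms and refined by both kinds of violation of the tree-child condition. The Pons–Batle identity is the case of no violations. Second, we give an identity that determines the counts of tree-child and stack-free networks whose tree nodes have arbitrary out-degree. We also prove a duality extending the known correspondence between tree-child and unrestricted networks, and we count exactly the networks with one violation. The proofs rest on two symmetries of the heat equation.

## 1. Introduction

### 1.1 Previous results

Let $a_{n,k}$ be the number of binary tree-child networks with $n$ labelled leaves and $k$ reticulations. Pons and Batle [6] conjectured that, for $n\ge2$,

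$$
(n-k)\,a_{n,k}=n(2n+k-3)\,a_{n-1,k}+(n-k)(n-k+1)\,a_{n,k-1}. \tag{1}
$$

Equivalently, $a_{n,k}=\frac{n!}{(n-k)!}c_{n-1,k}$. Here $c_{0,0}=1$, $c_{n,k}=0$ unless $0\le k\le n$, and otherwise

$$
c_{n,k}=c_{n,k-1}+(2n+k-1)\,c_{n-1,k}. \tag{2}
$$

Lin, Liu, Liu, Liu and Xin [4] proved (1), building on Chang, Fuchs, Liu, Wallner and Yu [3]. Yu and Zhang [10] gave a short combinatorial proof. The strongest subsequent results that I know are the following.

- Lin, Liu and Liu [5] extended the underlying tableau identity to a three-parameter symmetry. They proved it bijectively by reversing the edges of unrestricted binary networks with parallel edges allowed.
- Pons Viver [7] gave a bijection between tree-child networks and suitably labelled Pons–Batle words. It passes through unrestricted binary networks with $n-k$ leaves.
- Batle [2] gave a recursion for the automorphism-weighted number of all binary networks. It sums over the possible top layers of a network and carries the number of roots as an extra index. He also obtained the unweighted counts for $k\le5$, and the leading-order proportion of networks that are not tree-child when $k$ is small relative to $n$.

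To my knowledge, no extension of (1) was known that counts violations of the tree-child condition or allows multifurcations.

### 1.2 Definitions

A *network* is a finite acyclic directed multigraph whose vertices have the following (in-degree, out-degree):

- labelled *roots*, $(0,1)$;
- *leaves*, $(1,0)$, labelled $1,\dots,n$;
- *tree nodes*, $(1,d)$ with $d\ge2$;
- *reticulations*, $(2,1)$.

There is one root unless stated otherwise. A network is *simple* if it has no parallel edges, and *binary* if all tree nodes have out-degree 2.

An edge is a *reticulation edge* if it enters a reticulation, and a *tree edge* otherwise. A *stack* is an edge joining two reticulations. A tree node has *type* $(i,j)$ if it has $i$ outgoing tree edges and $j$ outgoing reticulation edges. A simple network is *tree-child* if it has no stack and no tree node of type $(0,j)$. We call these two configurations *violations*.

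Automorphisms permute vertices and edges and fix all roots and leaves. As in [2], the *weighted number* of networks in a class is $\sum_N1/|\operatorname{Aut}N|$, summed over isomorphism classes. For tree-child networks this is the ordinary number: every vertex has a path of tree edges to a leaf and is therefore fixed.

If $N$ has $n$ leaves, $k$ reticulations, $s$ stacks and $\tau$ tree edges, put

$$
w(N)=\frac{z^nh^kv^s\lambda^{-\tau}}{n!\,|\operatorname{Aut}N|}\prod_{\text{tree nodes }u}q_{\operatorname{type}(u)} .
$$

The *generating function* of a class is the sum of $w(N)$ over the class. For binary networks we write $\alpha=q_{20}$, $\beta=q_{11}$, $\gamma=q_{02}$.

### 1.3 New results

Let $A_{n,k}^{s,p}$ be the weighted number of binary networks with $n$ leaves, $k$ reticulations, $s$ stacks and $p$ nodes of type $(0,2)$. Let $a_{n,k}^{s,p}$ be the weighted number of the simple ones. Thus $A^{0,0}_{n,k}=a^{0,0}_{n,k}=a_{n,k}$. Put

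$$
m=n-k+s+p,\qquad b=2k-s-2p,\qquad r=3k-s-2 .
$$

Counting degrees shows that such a network has $2n+k-1$ tree edges and $n+k-1$ tree nodes. Of the tree nodes, $b$ have type $(1,1)$ and $m-1$ have type $(2,0)$. So both counts vanish unless $n,m\ge1$ and $k,s,p,b\ge0$.

**Theorem 1 (all binary networks).**

(a) *We have $A_{1,0}^{0,0}=1$, and for all other indices in this range,*

$$
\begin{aligned}
mA_{n,k}^{s,p}={}&n(2n+k+s-3)A_{n-1,k}^{s,p}+m(m+1)A_{n,k-1}^{s,p}\\
&+m\left(b+\tfrac12\right)A_{n,k-1}^{s,p-1}+\tfrac{(b+1)(b+2)}4A_{n,k-1}^{s,p-2}\\
&+mr\,A_{n,k-1}^{s-1,p}+\tfrac{(b+1)r}2A_{n,k-1}^{s-1,p-1}+\tfrac{r(r+1)}4A_{n,k-1}^{s-2,p}\\
&+n(b+1)A_{n-1,k}^{s-1,p}+2n(p+1)A_{n-1,k}^{s-1,p+1}-\tfrac{b+1}2A_{n,k}^{s-1,p}.
\end{aligned}\tag{3}
$$

(b) *The numbers $a_{n,k}^{s,p}$ are also determined by a linear recurrence with polynomial coefficients and a bounded number of terms. It is the coefficient form of the explicit equation (18) below. For $s=0$ it reads*

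$$
m\,a_{n,k}^{0,p}=n(2n+k-3)a_{n-1,k}^{0,p}+m(m+1)a_{n,k-1}^{0,p}+mb\,a_{n,k-1}^{0,p-1}+\tfrac{(b+1)(b+2)}4a_{n,k-1}^{0,p-2}. \tag{4}
$$

For $s=p=0$ only the first line of (3) survives, and it is (1).

For the second extension, fix $\delta\ge2$. Put $q_{00}=z$, $q_{10}=-\lambda$, $q_{01}=0$ and $\partial_{ij}=\partial/\partial q_{ij}$. With sums over $i\ge1$, $j\ge0$, $i+j\le\delta$, define

$$
\begin{gathered}
X=\sum i\,q_{i-1,j+1}\,\partial_{ij},\qquad
Y=\sum\Big(i(\delta+1-i-j)\,q_{i-1,j}-h\tbinom i2q_{i-2,j+2}\Big)\partial_{ij},\\
D=Y+\tfrac h2X^2 .
\end{gathered}\tag{5}
$$

**Theorem 2 (arbitrary out-degree).** *The generating function $U$ of simple stack-free networks with out-degrees at most $\delta$ is the unique solution of*

$$
z+\sum_{\substack{i\ge1,\ j\ge0\\ i+j\le\delta}}\frac{q_{ij}}{i!\,j!\,(i-1)!}\,(hX)^jD^{\,i-1}U=0 \tag{6}
$$

*in $\mathbb Q[\lambda^{\pm1}][[z,h,q_{ij}:2\le i+j\le\delta]]$. The same statement holds for tree-child networks after setting $q_{0j}=0$ for all $j\ge1$.*

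*In both classes, the networks with $i$ roots, none having a reticulation as its child, have generating function $D^{i-1}U/(i-1)!$.*

The exponent of $\lambda$ in $w(N)$ is determined by the other exponents. So (6) is a linear relation among the counts by node types, with no auxiliary index. It has polynomial coefficients, and its number of terms depends only on $\delta$. For tree-child networks with $\delta=2$ it is (1).

For the duality, introduce the coordinates

$$
y=\tfrac\alpha2,\qquad d_0=\lambda v,\qquad d_1=\beta-\alpha v,\qquad e=\tfrac12(\gamma-2\beta v+\alpha v^2). \tag{7}
$$

**Theorem 3 (duality).** *Let $U$ be the generating function of all binary networks, written in the variables $z,y,d_0,d_1,e,h,\lambda$. Then $yU$ is invariant under the simultaneous exchanges $z\leftrightarrow y$ and $d_0\leftrightarrow d_1$. In particular, for $0\le p\le k$ and $m=n-k+p\ge1$,*

$$
\frac{2^m}{n!}A_{n,k}^{0,p}=\frac{2^n}{m!}\sum_{s,p'}\binom{p'}pA_{m,k}^{s,p'} . \tag{8}
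$$

The case $p=0$ of (8) is the known relation between tree-child and unrestricted networks, which follows from [5] or [7].

**Corollary 4 (exactly one violation).** *For $1\le k\le n$, the ordinary, unweighted numbers of simple binary networks with exactly one violation are*

$$
a_{n,k}^{0,1}=\frac{2\,n!}{5\,(n-k+1)!}\Big(3k(k-1)c_{n-1,k}-(k-1)c_{n,k-1}+(n+k)c_{n,k-2}\Big),
$$

$$
a_{n,k}^{1,0}=a_{n+1,k}-(2n+3k-1)a_{n,k}-\tfrac12(2n+k-2)(2n+k+1)a_{n,k-1}-2a_{n,k}^{0,1}.
$$

We do not treat reticulations of in-degree greater than two. For classes containing symmetric networks, we obtain weighted counts only.

The proofs are self-contained and do not assume (1). The classical ingredients are inclusion–exclusion on the sources of an acyclic digraph (Robinson [8]), heat polynomials [9], and the Galilean and Appell [1] symmetries of the heat equation. Networks with several roots also appear in [2, 5].

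## 2. Networks as a linear functional

Fix a bound $\delta\ge2$ on out-degrees, and work either with all networks or with simple networks only. Let

$$
R=\mathbb Q[\lambda^{\pm1}][[z,h,v,q_{ij}:2\le i+j\le\delta]],
$$

and let $\mathfrak m$ be the ideal generated by the power series variables. Sections 2 and 3 apply unchanged if some of the variables $v$ and $q_{ij}$ with $i+j\ge2$ are set to zero and omitted from $R$.

The *heat polynomials* are

$$
H_j=\sum_l\frac{j!}{2^l\,l!\,(j-2l)!}(-ht)^lx^{j-2l},\qquad\text{so that}\qquad \sum_jH_j\frac{\xi^j}{j!}=e^{\xi x-ht\xi^2/2}.
$$

Put $B=x-ht\partial_x$ and $L=\partial_t+\frac h2\partial_x^2$. The generating function gives

$$
BH_j=H_{j+1},\quad LH_j=0,\quad \partial_xH_j=jH_{j-1},\quad (t\partial_t+x\partial_x)H_j=jH_j+h\tbinom j2tH_{j-2}. \tag{9}
$$

Put $T=t-vx$. Both $\{T^ix^j\}$ and $\{t^iH_j\}$ are $R$-bases of $R[t,x]$.

Call a root *reticulate* if its child is a reticulation, and *ordinary* otherwise. Define an $R$-linear map $E:R[t,x]\to R$ by letting $E[T^ix^j]$ be the generating function of networks with $i+j$ roots, the first $i$ ordinary and the last $j$ reticulate. These networks need not be connected. The only network without roots is the empty one, so $E[1]=1$.

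Finally, put

$$
Q=\sum_{i+j\le\delta}\frac{q_{ij}}{i!\,j!}\,T^iP_j,\qquad
P_j=\begin{cases}x^j&\text{for all networks},\\ H_j&\text{for simple networks}.\end{cases}
$$

Recall that $q_{00}=z$, $q_{10}=-\lambda$ and $q_{01}=0$.

**Lemma 5.** *We have $E[H_j]=0$ for $j\ge1$, and $E[Qf]=0$ for every $f\in R[t,x]$.*

*Proof.* By the orbit–stabilizer theorem, we may compute with exponential generating functions of fully labelled networks. In these, all vertices are labelled, and the following sets are linearly ordered: the incoming edges of each reticulation, the outgoing tree edges of each tree node, and the outgoing reticulation edges of each tree node. A reticulation then has weight $h/2$, and a stack has weight $v$. A node of type $(i,j)$ has weight $q_{ij}/(\lambda\,i!\,j!)$, with leaves regarded as having type $(0,0)$.

Suppose two specified reticulate roots share their child. Delete them and make that child a new root. The two roots could be attached to the ordered incoming edges in two ways, so this removes a factor $h$. If the new root is reticulate, it also removes one stack. Requiring the two roots to share their child therefore replaces their factor $x^2$ inside $E$ by $h(T+vx)=ht$. The same applies simultaneously to disjoint pairs of roots, and overlapping pairs cannot both share a child.

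A $j$-set has $j!/(2^l\,l!\,(j-2l)!)$ matchings with $l$ pairs. Inclusion–exclusion thus gives:

> $(*)$ Replacing the factor $x^j$ of $j$ specified reticulate roots by $H_j$ restricts the count to networks in which no two of these roots share a child.

Now suppose that all roots of a nonempty network are reticulate. The first non-root vertex in a topological order has only roots as parents. It is therefore a reticulation shared by two roots. By $(*)$, $E[H_j]=0$ for $j\ge1$.

For the second claim it suffices to take $f=T^{i'}x^{j'}$. In a network counted by $E[Tf]$, the child of the first root is a leaf or a tree node, say of type $(i,j)$. Delete this root and its child, and give each outgoing edge of the child its own new root. This creates $i$ ordinary and $j$ reticulate roots, and the operation is reversible. The original network is simple exactly when the new one is simple and no two of the $j$ new reticulate roots share a child. Using $(*)$ in the simple case, we obtain

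$$
E[Tf]=\lambda^{-1}\sum_{(i,j)\ne(1,0)}\frac{q_{ij}}{i!\,j!}\,E[T^iP_jf].
$$

This is $E[Qf]=0$. ∎

Since $E[x]=E[H_1]=0$, the generating function of networks with one root is $U=E[T]=E[t]$.

**Lemma 6.** *An $R$-linear map $\Lambda:R[t,x]\to R$ that vanishes on the ideal $(Q)$ and on every $H_j$, $j\ge0$, is zero.*

*Proof.* Modulo $\mathfrak m$ we have $Q\equiv-\lambda t$ and $H_j\equiv x^j$. Suppose all values of $\Lambda$ lie in $\mathfrak m^N$. Then

$$
\Lambda(tf)=\lambda^{-1}\Lambda\big((Q+\lambda t)f\big)\qquad\text{and}\qquad \Lambda(x^j)=\Lambda(x^j-H_j)
$$

lie in $\mathfrak m^{N+1}$, and hence so do all values. By induction, all values lie in $\bigcap_N\mathfrak m^N=0$. ∎

Informally, $E[f]$ behaves like the expected value of $f$ at the point where the graph of a Brownian motion meets the curve $Q=0$. This picture motivates the next section but is not used in any proof.

## 3. Two symmetries

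We let derivations of $R$ act on $R[t,x]$ coefficientwise. Call a pair of derivations $X,Y$ of $R$ *adapted* to $Q$ if $Xh=Yh=0$ and

$$
XQ=t\,\partial_xQ,\qquad YQ=t\,(\delta-t\partial_t-x\partial_x)Q. \tag{10}
$$

For such a pair, put

$$
D=Y+\tfrac h2X^2,\qquad \widehat X=hX+B,\qquad \widehat D=D+BX+t^2L .
$$

The product rule for $D$ is

$$
D(fg)=(Df)g+f\,Dg+h(Xf)(Xg). \tag{11}
$$

**Proposition 7.** *Let $X,Y$ be adapted to $Q$. For all $f\in R[t,x]$,*

$$
\widehat X(Qf)=Q\,\widehat Xf,\qquad \widehat D(Qf)=Q\,(\widehat D+\delta t)f, \tag{12}
$$

$$
hX\,E[f]=E[\widehat Xf],\qquad D\,E[f]=E[\widehat Df]. \tag{13}
$$

*Consequently, for $i\ge1$ and $j\ge0$,*

$$
E[t^iH_j]=\frac{(hX)^jD^{i-1}U}{(i-1)!}. \tag{14}
$$

*Proof.* Put $\widehat Y=2hY+2ht^2L-B^2$. Since $X$ commutes with $B$, we have

$$
2h\widehat D=\widehat Y+\widehat X^2 .
$$

Expanding $B^2=H_2-2htx\partial_x+h^2t^2\partial_x^2$, we can write

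$$
\widehat X=h(X-t\partial_x)+x,\qquad \widehat Y=2h(Y+t^2\partial_t+tx\partial_x)-H_2 .
$$

By (10), the derivation $X-t\partial_x$ kills $Q$, and the derivation $Y+t^2\partial_t+tx\partial_x$ sends $Q$ to $\delta tQ$. Hence

$$
\widehat X(Qf)=Q\widehat Xf,\qquad \widehat Y(Qf)=Q(\widehat Y+2h\delta t)f .
$$

Since $R$ is a domain, we may cancel $2h$, and (12) follows.

Consider the two maps

$$
f\mapsto hX\,E[f]-E[\widehat Xf],\qquad f\mapsto 2hY\,E[f]-E[\widehat Yf].
$$

They are $R$-linear by the Leibniz rule. They vanish on $(Q)$, because $\widehat X$ and $\widehat Y$ preserve this ideal. They vanish on each $H_j$, because $E[H_j]$ is constant, $\widehat XH_j=H_{j+1}$ and $\widehat YH_j=-H_{j+2}$. By Lemma 6 both maps are zero. This gives the first identity in (13), and also

$$
2hD\,E[f]=(2hY+h^2X^2)E[f]=E[(\widehat Y+\widehat X^2)f]=2h\,E[\widehat Df],
$$

which gives the second.

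Finally, (9) yields

$$
\widehat X(t^iH_j)=t^iH_{j+1},\qquad \widehat D(t^iH_j)=i\,t^{i+1}H_j. \tag{15}
$$

Starting from $E[t]=U$, equations (13) and (15) give (14). ∎

## 4. Proof of Theorem 2

Take simple networks and $v=0$, so that $Q=\sum q_{ij}t^iH_j/(i!\,j!)$. By (9),

$$
t\partial_x(t^iH_j)=j\,t^{i+1}H_{j-1},
$$

$$
t(\delta-t\partial_t-x\partial_x)(t^iH_j)=(\delta-i-j)\,t^{i+1}H_j-h\tbinom j2t^{i+2}H_{j-2}.
$$

Comparing coefficients of $t^iH_j/(i!\,j!)$ shows that the derivations (5) are adapted to $Q$. They involve no derivative with respect to any $q_{0j}$. So they remain adapted after setting $q_{0j}=0$ for $j\ge1$, and the rest of the proof covers both classes.

Substituting (14) and the values $E[H_j]$ into $E[Q]=0$ gives (6). The assertion about $i$ roots is (14) with $j=0$.

For uniqueness, note that $t\partial_x$ commutes with multiplication by $t$ and with $t\partial_t+x\partial_x$. Hence (10) gives $[X,Y]Q=0$. The continuous derivation $[X,Y]$ therefore kills $h$ and every $q_{ij}$, so it is zero. Thus $X$ commutes with $D$.

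Let $U'$ be any solution of (6). Define an $R$-linear map $E'$ by setting $E'[H_j]=E[H_j]$, and by using (14) with $U'$ in place of $U$. By (15) and $XD=DX$, the map $E'$ satisfies (13) on each basis element $t^iH_j$. By the Leibniz rule and (11), it satisfies (13) on all of $R[t,x]$.

Equation (6) says that $E'[Q]=0$. By (12), (13) and (15),

$$
D\,E'[Qt^i]=(i+\delta)\,E'[Qt^{i+1}],\qquad hX\,E'[Qt^iH_j]=E'[Qt^iH_{j+1}].
$$

Induction on $i$ and then on $j$ shows that $E'$ vanishes on $(Q)$. Lemma 6, applied to $E'-E$, gives $U'=E'[t]=E[t]=U$. ∎

## 5. Proof of Theorem 1

From now on $\delta=2$.

**Lemma 8.** *If $X,Y$ are adapted to $Q$, then $D(\alpha U)=-2z$.*

*Proof.* Write $Q=z+gt+yt^2+d_0x+d_1tx+ex^2$, where $y=\alpha/2$. Comparing coefficients in (10) gives $Xy=d_1$, $Xd_1=2e$ and $Yy=g$. Hence $Dy=g+he$.

Lemma 5 gives $E[x]=0$ and $E[x^2]=hU$. Equation (14) gives $E[t^2]=DU$ and $E[tx]=hXU$. By (11),

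$$
D(yU)=(g+he)U+y\,DU+hd_1XU=E[Q-z]=-z. \qquad∎
$$

### Part (a)

For all binary networks,

$$
Q=z-\lambda T+\tfrac\alpha2T^2+\beta Tx+\tfrac\gamma2x^2,\qquad \partial_vQ=\lambda x-\alpha Tx-\beta x^2 .
$$

Define

$$
J=\lambda^{-1}(\partial_v+\alpha\partial_\beta+2\beta\partial_\gamma),\qquad S=vJ-\partial_\lambda,\qquad W=-\lambda\partial_\lambda-2\alpha\partial_\alpha+2\gamma\partial_\gamma+v\partial_v .
$$

Then $JQ=x$ and $SQ=t$. We take

$$
X=2\beta\partial_\alpha+\gamma\partial_\beta+vW,\qquad Y=2zS-2\lambda\partial_\alpha-\lambda v\partial_\beta . \tag{16}
$$

This pair is adapted to $Q$. Indeed, both sides of the first equation in (10) equal

$$
\lambda vT+\lambda v^2x+(\beta-v\alpha)T^2+(\gamma-v^2\alpha)Tx+v(\gamma-v\beta)x^2,
$$

and both sides of the second equal $t(2z-\lambda T)$.

We have

$$
\alpha U=\sum\frac{A_{n,k}^{s,p}}{n!}\,\mu_{n,k}^{s,p},\qquad \mu_{n,k}^{s,p}=z^nh^kv^s\gamma^p\alpha^m\beta^b\lambda^{-(2n+k-1)},
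$$

and $W\mu_{n,k}^{s,p}=(3k-s-1)\mu_{n,k}^{s,p}$. The operators $\beta\partial_\alpha$ and $\gamma\partial_\beta$ raise the $W$-eigenvalue of a monomial by 2, and multiplication by $v$ raises it by 1. Hence

$$
X^2=4\beta^2\partial_\alpha^2+2\gamma(2\beta\partial_\beta+1)\partial_\alpha+\gamma^2\partial_\beta^2+2v(2\beta\partial_\alpha+\gamma\partial_\beta)(W+1)+v^2W(W+1).
$$

The table lists all terms of $D/2$. Each sends the monomial $\mu$ with the stated indices to the stated multiple of $\lambda\alpha^{-1}\mu_{n,k}^{s,p}$. The values $m,b,r$ are those of $(n,k,s,p)$.

| Term of $D/2$ | Indices | Multiple |
|---|---|---|
| $-\lambda\partial_\alpha$ | $(n,k,s,p)$ | $-m$ |
| $z(\lambda^{-1}v\partial_v-\partial_\lambda)$ | $(n-1,k,s,p)$ | $2n+k+s-3$ |
| $h\beta^2\partial_\alpha^2$ | $(n,k-1,s,p)$ | $m(m+1)$ |
| $h\gamma(\beta\partial_\beta+\frac12)\partial_\alpha$ | $(n,k-1,s,p-1)$ | $m(b+\frac12)$ |
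| $\frac14h\gamma^2\partial_\beta^2$ | $(n,k-1,s,p-2)$ | $(b+1)(b+2)/4$ |
| $hv\beta\partial_\alpha(W+1)$ | $(n,k-1,s-1,p)$ | $mr$ |
| $\frac12hv\gamma\partial_\beta(W+1)$ | $(n,k-1,s-1,p-1)$ | $(b+1)r/2$ |
| $\frac14hv^2W(W+1)$ | $(n,k-1,s-2,p)$ | $r(r+1)/4$ |
| $z\lambda^{-1}v\alpha\partial_\beta$ | $(n-1,k,s-1,p)$ | $b+1$ |
| $2z\lambda^{-1}v\beta\partial_\gamma$ | $(n-1,k,s-1,p+1)$ | $2(p+1)$ |
| $-\frac12\lambda v\partial_\beta$ | $(n,k,s-1,p)$ | $-(b+1)/2$ |

Take the coefficient of $\lambda\alpha^{-1}\mu_{n,k}^{s,p}$ in $\frac12D(\alpha U)=-z$ and multiply by $n!$. The right side contributes only at $(1,0,0,0)$, so we obtain (3). ∎

For example, (3) gives $A_{2,2}^{0,1}=8$, $A_{2,2}^{0,2}=2$, $A_{2,2}^{1,0}=6$ and $A_{2,2}^{1,1}=21/2$. Their sum is $106/4=c_{3,2}/2^2$, in agreement with [5, 7].

### Part (b)

For simple networks the polynomial is $Q^\circ=Q-\frac12h\gamma t$. Let $U^\circ$ be their generating function, and put $\Delta=\lambda-h\beta v$, a unit of $R$.

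For any derivation $Z$ with $Zh=0$ we have $ZQ^\circ=ZQ-\frac h2(Z\gamma)t$. In particular $SQ^\circ=(\Delta/\lambda)t$. Therefore

$$
\Big(Z+\frac{\lambda h\,(Z\gamma)}{2\Delta}S\Big)Q^\circ=ZQ .
$$

Apply this with $Z=X$ and with $Z=Y-h\gamma(\partial_\alpha+v\partial_\beta+v^2\partial_\gamma)$. For these two choices $ZQ$ equals, respectively,

$$
t\partial_xQ^\circ\qquad\text{and}\qquad YQ-\tfrac12h\gamma t^2=t(2-t\partial_t-x\partial_x)Q^\circ .
$$

So the following pair is adapted to $Q^\circ$:

$$
X^\circ=X+\frac{\lambda h\gamma v}{\Delta}S,\qquad
Y^\circ=Y-h\gamma(\partial_\alpha+v\partial_\beta+v^2\partial_\gamma)+\frac{hv(4z\beta-\lambda h\gamma v)}{2\Delta}S. \tag{17}
$$

Lemma 8 gives

$$
\Delta^3\Big(Y^\circ+\tfrac h2(X^\circ)^2\Big)(\alpha U^\circ)=-2z\Delta^3 . \tag{18}
$$

The operator on the left has coefficients in $\mathbb Q[\lambda^{\pm1},z,h,v,\alpha,\beta,\gamma]$. Its only term that lowers the total degree in $z,h,v,\alpha,\beta,\gamma$ is $-2\lambda^4\partial_\alpha$. The monomial $\mu_{n,k}^{s,p}$ has total degree $2n+2k+s$. Thus (18) expresses $m\,a_{n,k}^{s,p}$ through a bounded number of values with smaller $2n+2k+s$, with polynomial coefficients. The right side affects only finitely many indices.

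The derivations (17) preserve the ideal $(v)$. Modulo $v$ they equal $X$ and $Y-h\gamma\partial_\alpha$. The extra term changes $b+\frac12$ to $b$ in the fourth row of the table, which proves (4). ∎

## 6. Proof of Theorem 3

The change of variables (7) is invertible, with

$$
v=d_0/\lambda,\qquad \alpha=2y,\qquad \beta=d_1+\alpha v,\qquad \gamma=2e+2d_1v+\alpha v^2 .
$$

In the new coordinates $Q=z-\lambda t+yt^2+d_0x+d_1tx+ex^2$, and the adapted pair is

$$
X=-d_0\partial_\lambda+d_1\partial_y+2e\partial_{d_1},\qquad Y=-2z\partial_\lambda-\lambda\partial_y+d_0\partial_{d_1}.
$$

Let a star denote the exchange $z\leftrightarrow y$, $d_0\leftrightarrow d_1$. Then

$$
X^*=-d_1\partial_\lambda+d_0\partial_z+2e\partial_{d_0},\qquad Y^*=-2y\partial_\lambda-\lambda\partial_z+d_1\partial_{d_0},
$$

so $X^*Q=\partial_xQ$ and $Y^*Q=\partial_tQ$.

It follows that if $\Lambda$ is $R$-linear and vanishes on $(Q)$, then so do the maps

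$$
(\nabla_x\Lambda)(f)=X^*\Lambda(f)-\Lambda\big((X^*-\partial_x)f\big),\qquad
(\nabla_t\Lambda)(f)=Y^*\Lambda(f)-\Lambda\big((Y^*-\partial_t)f\big).
$$

Take $\Lambda=(\nabla_t+\frac h2\nabla_x^2)E$. For $f\in\mathbb Q[h,t,x]$,

$$
\Lambda(f)=D^*E[f]+hX^*E[\partial_xf]+E[Lf].
$$

By (9) and Lemma 5, this vanishes for every $f=H_j$. Lemma 6 gives $\Lambda=0$, and taking $f=t$ yields

$$
D^*U=-1. \tag{19}
$$

Since $X^*y=Y^*y=0$, we get $D^*(yU)=-y$. Applying the exchange gives $D(zU^*)=-z$. Lemma 8 gives $D(yU)=-z$. Hence $F=yU-zU^*$ satisfies $DF=0$.

Every nonempty network has a leaf, so $z$ divides $U$, and therefore $y$ divides $F$. The only term of $D$ that lowers total degree is $-\lambda\partial_y$. If $F\ne0$, its lowest homogeneous part would be both divisible by $y$ and independent of $y$, which is impossible. Thus $yU=(yU)^*$.

To prove (8), first set $d_0=0$. Then $v=0$, $\beta=d_1$ and $\gamma=2e$. The coefficient of

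$$
z^ny^md_1^{2k-2p}(2e)^ph^k\lambda^{-(2n+k-1)}
$$

in $yU$ is $2^{m-1}A_{n,k}^{0,p}/n!$.

Next set $d_1=0$ instead. Then $\beta=\alpha v$ and $\gamma=2e+\alpha v^2$. Consider a network with $m$ leaves, $k$ reticulations and $p'$ nodes of type $(0,2)$. Choose the summand $2e$ at exactly $p$ of these nodes, in $\binom{p'}p$ ways. Each of the other $m+k-1-p=n-1$ tree nodes contributes $\alpha=2y$. Each of the other $2k-2p$ reticulation edges contributes $v=d_0/\lambda$. So the coefficient of

$$
z^my^nd_0^{2k-2p}(2e)^ph^k\lambda^{-(2n+k-1)}
$$

in $yU$ is $\frac{2^{n-1}}{m!}\sum_{s,p'}\binom{p'}pA_{m,k}^{s,p'}$. The two coefficients are equal by the symmetry. ∎

## 7. Proof of Corollary 4

**The counts are unweighted.** We show that a simple binary network with a nontrivial automorphism $\phi$ has $p\ge2$. Let $u$ be the first moved vertex in a topological order. Each parent of $u$ is fixed, so it has children $u$ and $\phi(u)$.

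If $u$ is a reticulation, both its parents have type $(0,2)$. Otherwise, follow tree edges from $u$ as far as possible. Every vertex met is moved, since a fixed vertex of in-degree one has a fixed parent. The last one is therefore not a leaf. It and its image are two distinct nodes of type $(0,2)$.

**The first formula.** Write $a_{n,k}^{0,1}=\frac{2\,n!}{5(n-k+1)!}\sigma_{n,k}$, and put

$$
(\mathcal Pf)_{n,k}=f_{n,k}-f_{n,k-1}-(2n+k-3)f_{n-1,k}.
$$

By (4), the array $\sigma$ is determined by $\sigma_{n,1}=0$, $\sigma_{k-1,k}=0$ and

$$
(\mathcal P\sigma)_{n,k}=5(k-1)c_{n-1,k-1}\qquad(2\le k\le n). \tag{20}
$$

For $2\le k<n$, recurrence (2) gives

$$
\begin{aligned}
\mathcal P\big[3k(k-1)c_{n-1,k}\big]&=6(k-1)c_{n-1,k-1},\\
\mathcal P\big[(k-1)c_{n,k-1}\big]&=c_{n,k-2}+(k-1)c_{n-1,k-1},\\
\mathcal P\big[(n+k)c_{n,k-2}\big]&=c_{n,k-2}.
\end{aligned}
$$

So the claimed expression satisfies (20) in this range. It also vanishes for $k=1$.

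For $n=k\ge2$ the last two identities still hold, while the left side of the first is smaller than the right side by $3k(k-1)c_{k-1,k-1}$. Since $c_{k-1,k-2}=c_{k-1,k-1}$, the claimed expression takes the value $k\,c_{k-1,k-1}$ at $(k-1,k)$. Replacing this by the boundary value $0$ adds $(3k-3)k\,c_{k-1,k-1}$, which cancels the deficit. Hence (20) holds for $n=k$ too.

**The second formula.** Reduce (19) modulo the ideal $(d_0,e)=(v,\gamma)$. The derivation $X^*$ preserves this ideal and acts on the quotient as $-\beta\partial_\lambda$. Also $\partial_{d_0}=J$, because both derivations kill $h$ and send $Q$ to $x$. Thus

$$
\Big[\big(-\lambda\partial_z-\alpha\partial_\lambda+\beta J+\tfrac h2\beta^2\partial_\lambda^2\big)U\Big]_{v=\gamma=0}=-1 .
$$

Taking the coefficient of $z^nh^k/n!$ at $\lambda=\alpha=\beta=1$ gives

$$
a_{n+1,k}=(2n+3k-1)a_{n,k}+A_{n,k}^{1,0}+2A_{n,k}^{0,1}+\tfrac12(2n+k-2)(2n+k-1)a_{n,k-1}.
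$$

Parallel edges in a binary network leave a node of type $(0,2)$, so $A_{n,k}^{1,0}=a_{n,k}^{1,0}$.

A non-simple network counted by $A_{n,k}^{0,1}$ arises from a unique tree-child network with $k-1$ reticulations. One inserts a tree node and a reticulation, joined by two parallel edges, into one of its $2n+k-2$ tree edges. The result has exactly two automorphisms. Hence

$$
2A_{n,k}^{0,1}=2a_{n,k}^{0,1}+(2n+k-2)a_{n,k-1}.
$$

Substituting these two relations proves the formula. ∎

## References

1. P. Appell, Sur l'équation $\partial^2z/\partial x^2-\partial z/\partial y=0$ et la théorie de la chaleur, *J. Math. Pures Appl.* (4) 8 (1892), 187–216.
2. J. Batle, Exact and asymptotic enumeration of unrestricted binary phylogenetic networks through automorphism weights, arXiv:2610.03856 (2026).
3. Y.-S. Chang, M. Fuchs, H. Liu, M. Wallner and G.-R. Yu, Enumerative and distributional results for $d$-combining tree-child networks, *Adv. Appl. Math.* 157 (2024); arXiv:2209.03850.
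4. Z. Lin, F. Liu, J. Liu, J. Liu and G. Xin, Proof of a conjecture on Young tableaux with walls, arXiv:2601.09551 (2026).
5. Z. Lin, F. Liu and J. Liu, A symmetry on Young tableaux with walls and holes, arXiv:2611.15038 (2026).
6. M. Pons and J. Batle, Combinatorial characterization of a certain class of words and a conjectured connection with general subclasses of phylogenetic tree-child networks, *Sci. Rep.* 11 (2021), 21875.
7. M. Pons Viver, A bijection between tree-child networks and the Pons–Batle words, arXiv:2612.08509 (2026).
8. R. W. Robinson, Counting labeled acyclic digraphs, in *New Directions in the Theory of Graphs*, Academic Press, 1973, 239–273.
9. P. C. Rosenbloom and D. V. Widder, Expansions in terms of heat polynomials and associated functions, *Trans. Amer. Math. Soc.* 92 (1959), 220–266.
10. H. Yu and L. Zhang, A short combinatorial proof of the Pons–Batle identity for counting tree-child networks, arXiv:2609.04979 (2026).
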